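\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\large \bf Kustaanheimo-Stiefel Ansatz for degenerate zero modes of the Dirac operator.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
Abstract
\end{center}

{\small The one-mode Ansatz for the three-dimensional Dirac operator is extended to an Ansatz with exactly $m$ zero modes, depending on $m$ vector-functions on $\R^3$. The potentials with $m$ zero modes are shown to form an analytic manifold of codimension $m^2$ outside a set of infinite codimension. The known upper bounds on the number of zero modes are shown to have the optimal order.}

\vspace{1cm}
{\bf 1.} Zero modes are the square-integrable solutions of the static Dirac (Pauli) equation
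$$D_A\psi\equiv\sigma\cdot(-i\nabla-A)\psi=0$$
on $\R^3$. They make an atom of large nuclear charge unstable in a self-generated magnetic field $B=\curl A$ \cite{FLL}, and their number enters the small-mass limit of the fermion determinant \cite{Fry}. One therefore wants to describe the set $Z_m$ of potentials with exactly $m$ independent zero modes.

Loss and Yau \cite{LY} found the first examples and observed that a non-vanishing spinor with solenoidal spin density solves the equation for some $A$. Aleynikov and Tolkachev \cite{AT} made this into an Ansatz with one arbitrary vector-function. It supplies one mode and does not control the degeneracy. The explicit degenerate families \cite{AMN,ES,RS} are built on the Hopf map and contain arbitrary functions of at most two variables.

The strongest general description known to us is due to Elton \cite{E}. He proved that every $Z_m$ contains smooth compactly supported potentials and that $Z_m$ is a submanifold of codimension $m^2$ for $m\le2$. For $m\ge3$ he proved that it is contained in a submanifold of codimension $2m-1$. On the quantitative side, sharp thresholds for the existence of one mode are the subject of \cite{FL,WZ}, and for $m$ modes one has \cite{BE,BEL}
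\begin{equation}\label{clr}
m\le {\rm const}\int|A|^3,\qquad m\le {\rm const}\int|B|^{3/2}.
\end{equation}

Three results are obtained below. Theorem I (part 3) combines $m$ one-mode solutions into a potential with exactly $m$ modes by adjusting $m^2$ real constants. Theorem II (part 5) raises Elton's $2m-1$ to the exact codimension $m^2$ for every $m$, and parametrizes $Z_m$ locally by an arbitrary vector-function outside a set of infinite codimension. Theorem III (part 6) shows that both bounds (\ref{clr}) are attained up to a constant factor.

\medskip
{\bf 2.} We use the quaternion units $e_l=-i\sigma_l$ and identify a vector $a$ with $a_le_l$. For a real quaternion $q=q_0+\mathbf q$ we put $\bar q=q_0-\mathbf q$ and $(q)_S=q_0=\frac12\tr q$. Every $2\times2$ matrix is $p+iq$ with real quaternions $p,q$, and its Hermitian conjugate is $\bar p-i\bar q$. In this notation $D_A=\nabla-iA$. We write $r=|x|$ and $\chi=(1,0)^T$. The Green function of $D=D_0$ is
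$$G(x)=\frac{i\sigma\cdot x}{4\pi r^3},\qquad G(x)^\dagger=G(-x).$$

Let $F$ be a smooth vector-function whose curl vanishes nowhere. The Kustaanheimo-Stiefel map $\psi\mapsto\psi^\dagger\sigma\psi$ is a circle bundle over $\R^3\setminus\{0\}$, so $\curl F$ has a smooth lift $\psi$, unique up to a phase. The one-mode Ansatz \cite{LY,AT} states that $D_A\psi=0$ for
\begin{equation}\label{one}
\psi^\dagger\sigma\psi=f=\curl F,\qquad
A=\frac{\curl f+2\,{\rm Im}\,\psi^\dagger\nabla\psi}{2|f|}.
\end{equation}

Potentials are taken from a real Banach space $X$, which may be any of the following:
\begin{itemize}
\item $L^3$;
\item $X_1=\{A\in L^3:\nabla A\in L^{3/2}\}$;
\item Elton's space of continuous $A=o(1/r)$, with the norm $\sup(1+r)|A|$.
\end{itemize}
Each is separable, has $C_c^\infty$ as a dense subspace, and embeds in the Lorentz space $L^{3,\infty}$. Put $H=\dot H^{1/2}\subset L^{3,2}$. By H\"older's inequality and density, $\sigma\cdot A:H\to H^*$ is compact. Hence $D_A:H\to H^*$ is a Hermitian Fredholm operator.

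Its kernel is the space of zero modes. Indeed, write $A=A'+A''$ with $A'\in C_c^\infty$ and $A''$ small. A solution in $L^2$ or in $H$ satisfies $(1-G\,\sigma\cdot A'')\psi=G\,\sigma\cdot A'\psi$. By the Hardy-Littlewood-Sobolev inequality, the right side lies in both $L^2$ and $L^{3,2}$, and $G\,\sigma\cdot A''$ is a contraction in both. So $\psi\in L^2\cap L^{3,2}$, and then $D\psi\in H^*$ and $\psi\in H$.

We shall use the usual Lyapunov-Schmidt reduction. Let $A\in Z_m$ have the basis of modes $\psi_1,\dots,\psi_m$, and choose $u_j\in C_c^\infty$ with $(u_j,\psi_k)=\delta_{jk}$. Define the Hermitian operator $R:H^*\to H$ by
$$D_ARh=h-\sum_j u_j(\psi_j,h),\qquad (u_j,Rh)=0 .$$
For a small Hermitian $P:H\to H^*$, the equation $(D_A-P)\psi=0$ is equivalent to $\psi=\sum c_k\psi_k+RP\psi$ together with $(\psi_j,P\psi)=0$. Its solutions are therefore $\sum c_k(1-RP)^{-1}\psi_k$, where $c$ runs over the kernel of the Hermitian matrix
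\begin{equation}\label{M}
M_{jk}=\bigl(\psi_j,P(1-RP)^{-1}\psi_k\bigr).
\end{equation}
For $P=\sigma\cdot a$ this is an analytic function $M(a)$ of $a\in X$, and $A+a\in Z_m$ if and only if $M(a)=0$. For a Hermitian matrix $C$,
\begin{gather}
\tr CM(a)=\int a\cdot f_C+Q_C(a)+O(\|a\|^3),\label{exp}\\
f_C=\sum C_{kj}\,\psi_j^\dagger\sigma\psi_k,\qquad
Q_C(a)=\sum C_{kj}(\sigma\cdot a\,\psi_j,R\,\sigma\cdot a\,\psi_k).\nonumber
\end{gather}
Call $A$ {\it regular} if $f_C\not\equiv0$ for all $C\ne0$, that is, if $dM(0)$ is onto the Hermitian matrices. This is the transversality condition of Arnold and Colin de Verdi\`ere \cite{CdV}. Let $E_m$ be the set of non-regular points of $Z_m$. Clearly $E_1$ is empty.

Differentiating (\ref{M}) gives $dM(a)[b]_{jk}=(\psi_j(a),\sigma\cdot b\,\psi_k(a))$ with $\psi_k(a)=(1-R\,\sigma\cdot a)^{-1}\psi_k$. So a zero $a$ of $M$ gives a regular potential exactly when $dM(a)$ is onto.

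\medskip
{\bf 3.} Our first aim is to superpose $m$ solutions (\ref{one}). Call $A\in C_c^\infty\cap Z_1$ a {\it block} if its zero mode can be normalized by
$$\int\sigma\cdot A\,\psi=\chi,\qquad\mbox{equivalently}\qquad\psi=G\chi+O(r^{-3}).$$
Blocks come from (\ref{one}) as follows. Let $F$ be arbitrary inside a ball, subject to $\curl F\neq0$, and let $F=e_3\times x/2r^4$ outside it. In the exterior $\curl F$ is the spin density of $4\pi G\chi$. As the exterior is simply connected, the phase can be chosen so that $\psi=4\pi G\chi$ there, and then $A=0$ there. Thus $A$ is a block unless it has a second zero mode. Both this proviso and the condition at infinity are removed in part 6.

Let $A_1,\dots,A_m$ be blocks, supported in a ball $\Omega$, with normalized modes $\psi_j$. Fix the following data:
\begin{itemize}
\item fields $b_j\in C_c^\infty(\Omega)$ with $\int b_j\cdot\psi_j^\dagger\sigma\psi_j=1$;
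\item distinct points $y_1,\dots,y_m$ in the plane $x_3=0$;
\item a function $0\le\zeta\in C_c^\infty$, $\zeta\not\equiv0$, vanishing near these points.
\end{itemize}
Put $\eta_j(x)=G(x-y_j)\chi$. For $t\in\R^m$ and a Hermitian matrix $S$ with zero diagonal, the Ansatz is
\begin{equation}\label{ansatz}
A(x)=\sum_{j}\frac1\eps\,(A_j+\eps^2t_jb_j)\Bigl(\frac{x-y_j}{\eps}\Bigr)+\zeta g_S,
\qquad g_S=\sum_{j\ne k}S_{kj}\,\eta_j^\dagger\sigma\eta_k .
\end{equation}
The pair $(t,S)$ consists of $m^2$ real constants, which we now determine.

For small $S$ the operator $D_{\zeta g_S}$ is invertible. Its Green function is $G_S(x,y)=G(x-y)+\Gamma_S(x,y)$, where $\Gamma_S$ is given by the Neumann series and is analytic in $(x,y,S)$ for $x,y\notin{\rm supp}\,\zeta$. Put
$$V_j=\sigma\cdot(A_j+\eps^2t_jb_j),\qquad\varphi_j(x)=\eps^2\Psi(y_j+\eps x),\quad x\in\Omega.$$
The equation $D_A\Psi=0$ becomes
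\begin{equation}\label{modes}
\Psi(x)=\sum_k\int_\Omega G_S(x,y_k+\eps y)V_k(y)\varphi_k(y)\,dy .
\end{equation}
Since $\eps^2G(\eps x)=G(x)$, the zero modes correspond one-to-one to the solutions of $\varphi=(G+\eps^2{\cal E})V\varphi$ in $L^2(\Omega)^m$. Here $G$ and $V$ act diagonally, and ${\cal E}$ is the Hermitian operator with the kernel
$${\cal E}_{jk}(x,y)=\Gamma_S(y_j+\eps x,y_k+\eps y)+(1-\delta_{jk})\,G\bigl(y_j-y_k+\eps(x-y)\bigr).$$
This kernel is analytic in $(\eps,S)$ near $(0,0)$.

The operator $\tilde V=V(1-\eps^2{\cal E}V)^{-1}$ is Hermitian, and
$$1-(G+\eps^2{\cal E})V=(1-G\tilde V)(1-\eps^2{\cal E}V).$$
So we have to find the kernel of $D-\tilde V$ in $H^m$. Write $\tilde V=V^0+\eps^2P$ with $V^0_j=\sigma\cdot A_j$. The operator $P$ is analytic in $(\eps,t,S)$, and at $\eps=0$ it equals ${\rm diag}(t_j\,\sigma\cdot b_j)+V^0{\cal E}V^0$.

Apply the reduction (\ref{M}) to $\bigoplus D_{A_j}$ with the perturbation $\eps^2P$. It gives $M=\eps^2N(\eps,t,S)$ with an analytic Hermitian matrix $N$. At $\eps=0$ the kernels ${\cal E}_{jk}$ are constant, and the normalization of the blocks yields
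$$N_{jk}(0,t,S)=t_j\delta_{jk}+\chi^\dagger\Gamma_S(y_j,y_k)\chi+(1-\delta_{jk})\,\chi^\dagger G(y_j-y_k)\chi .$$
The last term is proportional to the third component of $y_j-y_k$, so it vanishes. This is why the points were placed in a plane. Hence
\begin{equation}\label{N}
N_{jk}(0,t,S)=t_j\delta_{jk}+\int\zeta\, g_S\cdot\eta_j^\dagger\sigma\eta_k+O(|S|^2).
\end{equation}

The linear part of (\ref{N}) is invertible. Suppose it vanishes at $(t,S)$. Contracting with $S_{kj}$ gives $\int\zeta|g_S|^2=0$, so $g_S\equiv0$ by analyticity. The terms of $g_S$ containing $\eta_j$ sum to $2\re\eta_j^\dagger\sigma w_j$, where $w_j=\sum_{k\neq j}S_{kj}\eta_k$. Near $y_j$ this is an analytic function divided by $|x-y_j|^3$, while the other terms are analytic. Since $r^3$ is not a rational function, comparison of the lowest Taylor terms gives $\re\eta_j^\dagger\sigma w_j=0$.

Thus $w_j$ is tangent to the Kustaanheimo-Stiefel fibre: $w_j=i\theta\eta_j$ with a real function $\theta$. From $Dw_j=D\eta_j=0$ we get $\nabla\theta=0$. As $w_j$ is bounded near $y_j$, it follows that $\theta=0$ and $w_j\equiv0$. The singularities at the points $y_k$ now give $S=0$, and then $t=0$.

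By the analytic implicit function theorem, $N=0$ has a unique small solution $t(\eps),S(\eps)$. For this solution the kernel has dimension $m$. It has a basis with $\varphi^{(k)}_j\to\delta_{jk}\psi_k$ as $\eps\to0$, and by (\ref{modes}) the corresponding modes $\Psi_k$ tend to $\eta_k$ uniformly on ${\rm supp}\,\zeta$. Let $a$ be the variation of (\ref{ansatz}) caused by a variation of $(t,S)$. Then the matrix $\int a\cdot\Psi_j^\dagger\sigma\Psi_k$ tends to the linear part of (\ref{N}) on that variation. Hence $A$ is regular for small $\eps$. We have proved the following.

\medskip\noindent
{\bf Theorem I.} {\it For any blocks $A_1,\dots,A_m$ there are convergent power series $t(\eps)$, $S(\eps)$ without constant terms such that, for all small $\eps>0$, the potential (\ref{ansatz}) has exactly $m$ zero modes and is regular. The modes are given by (\ref{modes}). No other small values of $(t,S)$ give $m$ zero modes.}

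\medskip
The coefficients of the series are found one after another by inverting the linear part of (\ref{N}). For $m=1$ we have ${\cal E}=0$ and $t=0$, and (\ref{ansatz}) is the rescaled Ansatz (\ref{one}).

\medskip
{\bf 4.} To describe all of $Z_m$ we must control the non-regular potentials. The strategy of showing that transversality fails only in infinite codimension is taken from Wendl's work on Cauchy-Riemann operators \cite{W} and from that of Greilhuber and Kepplinger on the Laplace-Beltrami operator \cite{GK}. In our problem it rests on the second term of (\ref{exp}). The free Green function alone does not suffice, because its contribution to the singularity can cancel, and the term linear in $B$ has to be kept.

\medskip\noindent
{\bf Lemma.} {\it Let $A\in Z_m$ be smooth, $m\ge1$, and let $C\ne0$ be Hermitian. Then $Q_C$ is positive definite on subspaces of $C_c^\infty$ of arbitrarily large dimension.}

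\medskip
For the proof put $K(x,y)=\sum C_{kj}\psi_k(x)\psi_j(y)^\dagger$, so that $K(x,y)^\dagger=K(y,x)$. Then $Q_C(b)=(b,\Pi b)$, where $\Pi$ has the real symmetric kernel
$$\Pi_{il}(x,y)=\re\tr\bigl[\sigma_iR(x,y)\sigma_lK(y,x)\bigr].$$
The operator $R$ inverts the elliptic operator $D_A$ up to smoothing operators. So $R$ and $\Pi$ are classical pseudodifferential operators of order at most $-1$.

The field $B$ is not identically zero, since otherwise $D_A$ would be gauge equivalent to $D$. Fix a ball $\Omega'$ on which $B\neq0$. By Aronszajn's theorem \cite{Ar}, applied to $D_A^2$, a non-zero mode vanishes only to finite order at any point. Therefore the points $y\in\Omega'$ with the following two properties are dense in $\Omega'$:
\begin{itemize}
\item[(i)] $K(\cdot,y)\not\equiv0$;
\item[(ii)] either $K(y,y)\ne0$, or $K(x,x)=0$ for all $x$ near $y$.
\end{itemize}
Take such a point as the origin and write $B$ for $B(0)$. The kernel $\Pi$ is gauge invariant, so we may assume $A=\frac12B\times x+O(r^2)$.

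Write $K(0,x)=p+iq$ with real quaternions $p,q$. Let $\kappa<\infty$ be its order of vanishing at $0$, and denote homogeneous Taylor terms by superscripts. The equation $D_AK(x,0)=0$ reads
\begin{equation}\label{pq}
\nabla\bar p=A\bar q,\qquad\nabla\bar q=-A\bar p .
\end{equation}
In particular $\nabla\bar q^{(\kappa)}=0$. Hence the components of $q^{(\kappa)}$ are harmonic and ${\rm div}\,\mathbf q^{(\kappa)}=0$.

Direct differentiation gives
$$D\,\frac{iB\cdot x}{8\pi r}=\frac{\sigma\cdot\bigl(r^2B-(B\cdot x)x\bigr)}{8\pi r^3}=\tfrac12\,\sigma\cdot(B\times x)\,G(x).$$
Consequently $R_1(x)=R(x,0)-G(x)-iB\cdot x/8\pi r$ has $D_AR_1$ bounded near $0$, and so $R_1$ is continuous. In quaternion form,
$$R(x,0)=-\frac{x-i\beta}{4\pi r^3}+R_1(x),\qquad\beta=\tfrac12r^2\,B\cdot x .$$
Substitution into $\Pi$ gives
\begin{equation}\label{Pi}
\Pi(x,0)=\frac{W(x)}{2\pi r^3}+\mbox{polynomial}+o(r^\kappa).
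\end{equation}
Here $W_{il}=(e_ixe_lp)_S+\beta(e_ie_lq)_S$ is smooth. Explicitly,
\begin{equation}\label{W}
W_{il}=x_ip_l+x_lp_i-\delta_{il}(x\cdot\mathbf p+\beta q_0)+\epsilon_{iln}(p_0x_n-\beta q_n).
\end{equation}

{\it The matrix $W$ has a non-zero Taylor term of degree at most $\kappa+3$.} Suppose instead that $W=O(r^{\kappa+4})$. Contracting (\ref{W}) twice with a unit vector orthogonal to $x$ gives $x\cdot\mathbf p+\beta q_0=O(r^{\kappa+4})$. The symmetric part of (\ref{W}) then gives $\mathbf p=O(r^{\kappa+3})$. Hence $\beta q_0=O(r^{\kappa+4})$, and $q_0^{(\kappa)}=0$ because $B\ne0$.

The antisymmetric part gives $p_0x-\beta\mathbf q=O(r^{\kappa+4})$. Hence $p_0=O(r^{\kappa+2})$ and $x\times\mathbf q^{(\kappa)}=0$. So $\mathbf q^{(\kappa)}=hx$ with $h$ homogeneous of degree $\kappa-1$, and $0={\rm div}\,\mathbf q^{(\kappa)}=(\kappa+2)h$. Thus $p^{(\kappa)}=q^{(\kappa)}=0$, contrary to the definition of $\kappa$.

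Let $W^{(n)}$, with $1\le n\le\kappa+3$, be the lowest non-zero Taylor term of $W$.

{\it The trace of $W^{(n)}$ has zero mean over spheres.} We have $\tr W=-x\cdot\mathbf p-3\beta q_0$. The scalar part of (\ref{pq}) gives ${\rm div}\,\mathbf p=A\cdot\mathbf q$. By the divergence theorem, the mean of $\tr W$ over the sphere of radius $\rho$ is
$$-\frac1{8\pi\rho}\int_{r<\rho}(B\times x)\cdot\mathbf q^{(\kappa)}\,dx-\frac3{4\pi\rho^2}\oint_{r=\rho}\beta q_0^{(\kappa)}+O(\rho^{\kappa+4}).$$
If $\kappa\ne1$, both integrals vanish by the orthogonality of spherical harmonics. If $\kappa=1$, then $K(x,x)=0$ near $0$ by (ii). Differentiating this identity shows that $p^{(1)}+iq^{(1)}$ is anti-Hermitian, so $\mathbf q^{(1)}=0$. Then $\nabla\bar q^{(1)}=0$ gives $q_0^{(1)}=0$, and the integrals vanish again. As $n\le\kappa+3$, the claim follows.

The function $W^{(n)}/r^3$ is not a polynomial. By (\ref{Pi}), $\Pi$ is therefore not smoothing on $\Omega'$. Let $-\nu$ be its exact order there, and let $\varpi(y,\xi)$ be its principal symbol, a Hermitian matrix. By density we can choose the origin above so that $\varpi(0,\cdot)\not\equiv0$.

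We use the standard expansion of the kernel of a classical operator \cite[Ch.~7]{T}:
$$\Pi(x,0)=\Pi_\nu(x)+\mbox{polynomial}+o(r^{\nu-3}).$$
Here $\Pi_\nu$ is homogeneous of degree $\nu-3$, up to a homogeneous polynomial times $\log r$, and its Fourier transform is $\varpi(0,\xi)$ for $\xi\neq0$. Comparison with (\ref{Pi}) gives $\nu=n$ and $\Pi_\nu=W^{(n)}/2\pi r^3$ modulo a polynomial. The Fourier transform commutes with rotations, so $\tr\varpi(0,\cdot)$ has zero mean over spheres. Since $\varpi(0,\cdot)\not\equiv0$, there are $\xi$ and $v\in\mathbb C^3$ with $v^\dagger\varpi(0,\xi)v>0$.

Finally, take a real cut-off function $\omega\not\equiv0$ supported close to $0$, and put $b_s=\re(\omega e^{is\lambda x\cdot\xi}v)$ for $s=1,\dots,d$. As $\lambda\to\infty$, the numbers $\lambda^\nu Q_C(b_s)$ have positive limits, while the mixed terms $(b_s,\Pi b_{s'})$ decay faster than any power of $\lambda$. So $Q_C$ is positive definite on the span of the $b_s$. The Lemma is proved.

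\medskip
{\bf 5.} We can now describe $Z_m$. Near a regular $A$, choose $m^2$ fields $b_\mu\in C_c^\infty$ whose images under $dM(0)$ form a basis of the Hermitian matrices. For every small $a\in X$, the equation $M(a+\sum c_\mu b_\mu)=0$ has a unique small solution $c_\mu(a)$, analytic in $a$. Hence the potentials
\begin{equation}\label{chart}
A+a+\sum_{\mu=1}^{m^2}c_\mu(a)\,b_\mu
\end{equation}
lie in $Z_m$ and exhaust it near $A$.

Next, {\it $C_c^\infty$ is dense in every analytic submanifold $Y\subset X$ of finite codimension.} Indeed, $Y$ is locally the zero set of a submersion. Its differential is bijective on the span of finitely many fields from $C_c^\infty$. Approximate a point of $Y$ by an element of $C_c^\infty$, and return to $Y$ along that span by the implicit function theorem.

It follows that {\it no such $Y$ is contained in $E_m$.} Otherwise take a smooth $A\in Y$ and $C\ne0$ with $f_C=0$. The function $\tr CM$ vanishes on $Y-A$ near $0$, and its differential at $0$ is zero. By (\ref{exp}), $Q_C$ then vanishes on the tangent space of $Y$. This space has finite codimension, which contradicts the Lemma.

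Near any of its points, $E_m$ is the common zero set of a family of analytic functions. These are the entries of $M(a)$ and the determinants of $dM(a)$ on $m^2$-tuples of directions. Let $Y$ be a connected analytic submanifold of finite codimension in such a neighbourhood. As just shown, one of these functions, say $h$, is not identically zero on $Y$.

Work in a chart of $Y$ and fix a countable dense set of directions. At a zero of $h$, some derivative $\partial_{v_1}\cdots\partial_{v_l}h$ along these directions is non-zero. Take one with the least $l\ge1$. The point then lies on the analytic hypersurface
$$\partial_{v_2}\cdots\partial_{v_l}h=0,\qquad\partial_{v_1}\cdots\partial_{v_l}h\ne0 .$$
Thus $E_m\cap Y$ is covered by countably many analytic hypersurfaces of $Y$. Start with open balls of $X$ and repeat this step $d$ times. By separability, $E_m$ is covered by countably many analytic submanifolds of codimension $d$. Smoothness of the potentials in $E_m$ was not assumed here.

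Lastly, we show that a smooth $A\in E_m$ is a limit of regular points of $Z_m$. We use the following fact \cite[Ch.~20]{AS}. Let a quadratic map from a finite-dimensional space to $\R^n$ be such that every non-zero linear combination of its components has positive index at least $n$. Then it has a zero at which its differential is onto.

Let ${\cal C}=\{C:f_C=0\}$ and $n=\dim{\cal C}$. This space is the orthogonal complement of the range of $dM(0)$. By the Lemma, for each unit $C\in{\cal C}$ the form $Q_C$ is positive definite on an $n$-dimensional subspace of $C_c^\infty\cap\ker dM(0)$. By compactness, finitely many such subspaces serve for all unit $C$. Let $U_1$ be their sum, and let $U_2\subset C_c^\infty$ be a finite-dimensional space with $dM(0)U_2=dM(0)X$. The map
$$(v,w)\mapsto\tau^{-2}M(\tau v+\tau^2w),\qquad v\in U_1,\quad w\in U_2,$$
is analytic in $\tau$, and at $\tau=0$ it equals $dM(0)w+\frac12d^2M(0)[v,v]$. By the quoted fact, applied to the ${\cal C}$-component, this limit has a zero at which its differential is onto. Such a zero persists for small $\tau\ne0$, and it gives a regular point of $Z_m$ at distance $O(\tau)$ from $A$. Together with Theorem I, which supplies regular points (blocks exist by part 6), this proves the following.

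\medskip\noindent
{\bf Theorem II.} {\it Let $m\ge1$, and let $X$ be any of the three spaces of part 2.

(a) $Z_m\setminus E_m$ is a non-empty analytic submanifold of $X$ of codimension $m^2$. Near each of its points, all of $Z_m$ is given by (\ref{chart}) with an arbitrary small vector-function $a$.

(b) $E_m$ has infinite codimension: for every $d$ it lies in a countable union of analytic submanifolds of codimension $d$. In particular, $Z_m$ lies in a countable union of analytic submanifolds of codimension $m^2$.

(c) Every smooth potential in $Z_m$ is a limit of points of $Z_m\setminus E_m$.}

\medskip
For example, a triple zero mode imposes nine conditions on the potential, where \cite{E} gives at least five.

\medskip
{\bf 6.} It remains to free Theorem I from the restrictions on the blocks. We show that {\it every smooth $A\in X$ with a zero mode is a limit in $X$ of rotated blocks.}

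By the last argument of part 5 we may assume that $A$ is regular. Then $M$ is a submersion, and it takes the values $\tau\,{\rm diag}(0,1,\dots,1)$ near $0$. So we may assume $A\in Z_1$. Since $Z_1$ is an analytic hypersurface, we may further assume $A\in C_c^\infty\cap Z_1$. If $\alpha=\int\sigma\cdot A\,\psi$ is non-zero, a rotation and a normalization make it equal to $\chi$.

Suppose $\alpha=0$. Every $b\in C_c^\infty$ with $\int b\cdot\psi^\dagger\sigma\psi=0$ is tangent to a curve (\ref{chart}) in $C_c^\infty\cap Z_1$. Along this curve the derivative of $\psi$ is $R\,\sigma\cdot b\,\psi$, so the derivative of $\chi^\dagger\alpha$ is
$$\int b\cdot\phi^\dagger\sigma\psi,\qquad\phi=\chi+R\,\sigma\cdot A\chi .$$
If this vanished for all such $b$, then $(\phi-c\psi)^\dagger\sigma\psi=0$ for some constant $c$. The spinors $\sigma_l\psi$ span $\mathbb C^2$ wherever $\psi\ne0$, which holds on a dense set. So $\phi=c\psi$, and the constant spinor $\chi$ would lie in $H$, which is false. Hence $\alpha\neq0$ at nearby points of some curve, as required.

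The norms of $L^3$ and $X_1$ are invariant under translations and under the scaling $A\mapsto\eps^{-1}A(x/\eps)$. In these norms the corrections in (\ref{ansatz}) tend to zero with $\eps$. For small $\eps$ the terms of (\ref{ansatz}) also have disjoint supports, so $\int|A|^3$ and $\int|B|^{3/2}$ tend to the sums of their values on the blocks.

For instance, let all the blocks approximate in $X_1$ a rotated copy of the Loss-Yau potential
$$A_{LY}=\frac{3\bigl(2e_3\times x+2x_3x+(1-r^2)e_3\bigr)}{(1+r^2)^2},$$
which is (\ref{one}) with $F=A_{LY}/12$. Here $|A_{LY}|=3/(1+r^2)$ and $|\curl A_{LY}|=12/(1+r^2)^2$, and $\int(1+r^2)^{-3}=\pi^2/4$. We obtain the following.

\medskip\noindent
{\bf Theorem III.} {\it Let $m\ge1$ and $\delta>0$.

(a) Let $X=L^3$ or $X_1$, and let $A_1,\dots,A_m\in X$ be any smooth potentials with zero modes, in particular any such potentials given by (\ref{one}). Then there are rotated copies $A_j'$ of them, a number $\eps>0$ and a field $a$ with $\|a\|_X<\delta$ such that
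$$\sum_j\eps^{-1}A_j'\bigl((x-y_j)/\eps\bigr)+a$$
has exactly $m$ zero modes.

(b) There is $A\in C_c^\infty$ with exactly $m$ zero modes and
$$\int|A|^3\le\Bigl(\frac{27\pi^2}{4}+\delta\Bigr)m,\qquad\int|B|^{3/2}\le\bigl(6\sqrt3\,\pi^2+\delta\bigr)m .$$
Thus both bounds (\ref{clr}) have the optimal order.}

\medskip
For comparison, the $m$-fold degenerate potential of \cite{AMN,ES} is $\frac{2m+1}{3}A_{LY}$. Its two integrals grow as $m^3$ and $m^{3/2}$, and for small $\delta$ they exceed the bounds in (b) for every $m\ge2$. For $m=1$ the constant $27\pi^2/4$ cannot be lowered \cite{FL}.

Two questions are left open. We do not know the best constants in (\ref{clr}). We also have not decided whether $E_m$ is empty for $m\ge3$, that is, whether $Z_m$ is a manifold at every one of its points.

\end{document}
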